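# Long-range Néel order in one-dimensional trapped Fermi gases with p-wave repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** An effective XXZ chain predicts that a weak p-wave repulsion gives Néel order to a strongly interacting one-dimensional spin-1/2 Fermi gas. That chain is a first-order approximation, and it does not control the gas at large particle number. Here we prove long-range Néel order for the full continuum Hamiltonian, in a harmonic trap or a box. The s-wave interaction is a contact repulsion with scattering length $a_{1D}$, and the p-wave repulsion is a hard core of diameter $l_p$ within each species. If $|a_{1D}|/l_p$ and the diluteness parameter are below a fixed constant, the staggered correlation of spins, counted in their order along the tube, is close to one throughout the bulk for every particle number. The magnetization of any bulk block of atoms has bounded fluctuations, and in a box there is a spin gap that survives the thermodynamic limit.

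*Introduction.* Strongly repulsive atoms in a one-dimensional (1D) trap offer a route to quantum magnetism that needs no lattice. The atoms rarely pass each other, so their order along the tube serves as a site index, and collisions produce a Heisenberg exchange [1]. Antiferromagnetic correlations of this kind have been seen in small clusters [2]. Magnetism defined through the order of mobile particles is called hidden, or squeezed-space, order [3].

Yang, Guan and Cui [4] proposed using p-wave interactions to make this exchange anisotropic. They derived an XXZ chain to first order in the scattering lengths. For a p-wave interaction within one species and up to 13 atoms, they found ferromagnetic domains on the attractive side and Néel patterns on the repulsive side. The ferromagnetic side has since been studied by perturbative, renormalization-group and numerical methods [5]. On the antiferromagnetic side, bosonization predicts a spin gap and hidden Néel order for easy-axis interactions [6]. This order is exact in lattice models whose spin sequence is conserved [7], and Néel order of the easy-axis XXZ chain itself is rigorously known [8]. For the continuum gas, the closest rigorous result is that of Agerskov, Reuvers and Solovej [9], who derived the spin-chain term in the dilute ground-state energy.

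These results do not establish long-range order in the gas. An energy expansion with an extensive error does not exclude a small density of domain walls, and any such density can destroy the order. Degenerate perturbation theory is also insufficient, because the level spacing of the density modes vanishes as $1/N$ while the exchange energy stays finite.

In this work we prove, without passing through an effective Hamiltonian, that

$$(-1)^{k-l}\langle\sigma_l\sigma_k\rangle\ \ge\ 1-C\left(\frac{|a_{1D}|}{l_p}+\rho\, l_p\right)^{1/13}.$$

Here $\sigma_j=\pm1$ is the spin of the $j$th atom from the left, $\rho$ is the density scale, and $l,k$ are any two bulk atoms. The constant does not depend on $N$. We treat the case of equal p-wave repulsion within the two species, which belongs to the general model of Ref. [4]. To our knowledge, this is the first proof of hidden Néel order in a continuum gas whose atoms can exchange spins.

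*The model.* We set $\hbar=m=1$ and consider $N\ge4$ fermions with

$$H=\sum_i\Big[-\tfrac12\partial_i^2+V(x_i)\Big]+\frac2b\sum_{i<j}\delta(x_i-x_j)+\sum_{i<j}v(x_i-x_j)\,\delta_{\sigma_i\sigma_j}. \tag{1}$$

Here $b=-a_{1D}>0$, and $v(x)$ is infinite for $|x|<R$ and zero otherwise. The p-wave scattering length of this potential is $l_p=R$. A finite range is needed because a zero-range interaction with $l_p>0$ has a bound state. In the notation of Ref. [4], $l_p^{(\pm1)}=R$ and $l_p^{(0)}=0$, so the first-order chain has anisotropy $1+2R/b$.

We consider two geometries.

- In the harmonic trap, $V=\omega^2x^2/2$ and $\rho=\sqrt{N\omega}$, which is of the order of the central density. We fix $\alpha\in(0,1/2)$ and call an index $j$ *bulk* if $\alpha N\le j\le(1-\alpha)N$.
- In a hard-wall box of length $L$, $\rho=N/L$ and every index is bulk.

The small parameter is

$$\kappa=\frac bR+\rho R,$$

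and we always assume $\kappa\le1/16$. Positive constants $C,c$ may change from line to line and depend only on $\alpha$.

From now on the atoms are numbered in spatial order, $x_1<\dots<x_N$. Bond $j$ joins atoms $j$ and $j+1$ and has length $r_j=x_{j+1}-x_j$. A *wall* is a bond with $\sigma_j=\sigma_{j+1}$. Conditions on nonexistent bonds are omitted.

Multiply the wave function by the sign $(-1)^{\sum_{j:\sigma_j=-1}j}$. The admissible states are then the $H^1$ functions $\psi(x,\sigma)$ satisfying three conditions:

- (A) $\psi=0$ if $r_j<R$ and $\sigma_j=\sigma_{j+1}$.
- (B) $\psi=0$ if $r_j+r_{j+1}<R$.
- (C) On $r_j=0$, $\psi$ is symmetric under $\sigma_j\leftrightarrow\sigma_{j+1}$.

Conditions (A) and (B) are equivalent to the hard core, because any three atoms include two of equal spin. The energy is

$$Q[\psi]=\sum_\sigma\int\Big(\tfrac12|\nabla\psi|^2+\sum_jV(x_j)|\psi|^2\Big)+\frac1b\sum_{\sigma,j}\int_{r_j=0}|\psi|^2. \tag{2}$$

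By (C), $\psi$ extends to a symmetric function of unordered atoms, which is the Fermi–Bose mapping [10]. Replacing $\psi$ by $|\psi|$ does not raise $Q$, so we may take ground states to be nonnegative without changing any configuration probability.

Let $E_n$ be the ground energy of $n$ atoms in the given trap, minimized over all spin populations, with $E_0=0$. The magnetization $M=\sum_j\sigma_j$ is conserved. An argument adapted from Affleck and Lieb [11] shows that $E_N$ is the ground energy of the balanced gas.

**Lemma 1.** *The energy $E_N$ is attained with $|M|\le1$.*

*Proof.* Let $Z_j$ multiply by $(-1)^j\sigma_j$, and let $X_j$ flip $\sigma_j$. Condition (A) says that $Z_jZ_{j+1}\psi=\psi$ for $r_j<R$. Given (A), condition (C) says that $X_jX_{j+1}\psi=\psi$ on $r_j=0$.

In the eigenbasis of the $X_j$, the first operator is a permutation matrix and the second is diagonal. Taking absolute values of the components in this basis therefore preserves (A)–(C) and does not raise $Q$. Hence some ground state is nonnegative in this basis. The Néel vector with all $Z_j=1$ has strictly positive components in the same basis. The ground state therefore has a nonzero Néel component, and its projection onto that magnetization sector is again a ground state. ∎

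*The spin chain in imaginary time.* Start independent Brownian motions from a configuration $\xi=(x,\sigma)$, each carrying its spin, and let $\xi_t$ be the sorted configuration at time $t$. Almost surely there are no triple collisions, and the bond lengths obey [12]

$$r_j(t)=r_j(0)+\beta_{j+1}(t)-\beta_j(t)+\Lambda_j(t)-\tfrac12\big[\Lambda_{j-1}(t)+\Lambda_{j+1}(t)\big]. \tag{3}$$

Here $\beta$ is a standard $N$-dimensional Brownian motion and $\Lambda_0=\Lambda_N=0$. The local time $\Lambda_j$ is nondecreasing and grows only at a *collision*, meaning $r_j=0$. With this normalization, the time integral of the contact term in Eq. (1) is $\sum_j\Lambda_j/b$.

Give a path the weight

$$w_t=\exp\Big[-\int_0^t\sum_jV(x_j(s))\,ds-\frac1b\sum_j\Lambda_j(t)\Big],$$

or zero if it violates the hard core. For an event $A$ on a time interval of length $t$, define

$$(K[A]f)(\xi)=\mathbb E_\xi\big[w_t\mathbf 1_Af(\xi_t)\big],\qquad \|A\|=e^{tE_N}\|K[A]\|.$$

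By the Feynman–Kac formula [13], $K[A]=e^{-tH}$ when $A$ imposes no restriction.

A normalized nonnegative eigenstate $\Omega$ of energy $E$ defines a stationary path measure $\mathbb P(A)=e^{tE}\langle\Omega,K[A]\Omega\rangle$. Its law at any one time is $\Omega^2$. Suppose that events $A_i$ occupy nonoverlapping intervals within a total time $T$. Then $K[\bigcap_iA_i]$ is a product of the $K[A_i]$ and factors $e^{-sH}$, so

$$\mathbb P\Big(\bigcap_iA_i\Big)\le e^{T(E-E_N)}\prod_i\|A_i\|. \tag{4}$$

Bounds of this type are familiar from constructive field theory [14]. We need three estimates to use Eq. (4). The first concerns the cost of adding an atom.

**Lemma 2.** *For $1\le n\le N$, $E_n\le E_{n-1}+\mu$ with $\mu=100\rho^2$.*

*Proof.* Let $I$ be the box, or in the trap the centered interval of length $N/\rho$. In both cases $V\le\rho^2/8$ on $I$. Put $\ell=1/(16\rho)\ge R$. For $y\in I$, let $d$ be the distance from $y$ to the nearest of the $n-1$ atoms and the two ends of $I$. Define

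$$G(y;x)=\min\{1,(d-R)_+/\ell\},$$

with $G=0$ outside $I$.

The part of $I$ where $G<1$ has length at most $2n(R+\ell)\le|I|/4$. On it, the gradient in all variables satisfies $|\nabla G|^2\le2/\ell^2$. Normalize $G$ in $y$ at each fixed $x$ to obtain $g$. Then

$$\int|\nabla g|^2dy\le\frac{\int|\nabla G|^2dy}{\int G^2dy}\le\frac{2}{3\ell^2}.$$

Multiply a real $(n-1)$-atom ground state by $g$, giving the new atom either spin. The kinetic cross terms vanish because $\int g\nabla_xg\,dy=0$. The new atom has no interaction energy, so the energy rises by at most $1/(3\ell^2)+\rho^2/8<\mu$. Finally, restore the symmetry by averaging the squared function over permutations and taking the square root. This does not raise the energy. ∎

The second estimate shows that a persistent wall costs an energy of order pressure times $R$. It rests on the excluded-length transformation for hard rods [10], combined with a spin flip. For a set $S$ of bonds, let $F_S$ be the event that, throughout a time $t$ and for every $j\in S$,

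$$\sigma_j=\sigma_{j+1},\qquad r_{j\pm1}>0,\qquad r_j+r_{j\pm1}>2R. \tag{5}$$

**Lemma 3.** *If $S$ consists of bulk bonds, no two adjacent, then $\|F_S\|\le e^{-\gamma t|S|}$ with $\gamma=c\rho^3R$.*

*Proof.* The operator $K[F_S]$ is the semigroup with Dirichlet conditions on the boundary of the region (5). It therefore suffices to prove $Q[\psi]\ge E_N+\gamma|S|$ for normalized admissible $\psi$ that vanish outside this region.

Let $n_i$ count the bonds $j\in S$ with $j<i$. Define $\phi(y,\sigma')=\psi(x,\sigma)$ by

$$y_i=x_i-Rn_i+y_0,\qquad \sigma_i'=(-1)^{n_i}\sigma_i,$$

where $y_0$ is a constant. We check that $\phi$ is admissible.

- On a bond outside $S$, the length and relative spin orientation are unchanged. Thus (A) and (C) persist.
- A bond in $S$ becomes antiparallel and is shortened by $R$. Since $\psi$ vanishes for $r_j<R$, $\phi$ vanishes at the new contact point, and (C) holds there.
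- At most one of two adjacent bonds is shortened, so the last inequality in (5) preserves (B).

The norm, kinetic energy and contact energy are unchanged.

In the box, take $y_0=0$. Then $\phi$ lives in a box of length $L-R|S|$. Dilating it by $\lambda=L/(L-R|S|)$ preserves admissibility, divides the kinetic energy by $\lambda^2$, and divides the contact energy by $\lambda$. Thus

$$Q[\psi]\ge\lambda E_N\ge E_N+E_NR|S|/L.$$

The free-fermion energy of the majority species gives $E_N\ge\pi^2N^3/(48L^2)$, which proves the claim.

In the trap, we may assume $Q[\psi]\le2\mu N$. Otherwise the claim follows from $E_N\le\mu N$, since we can take $\gamma\le\mu$. Choose $y_0$ to preserve the center of mass. The relative part of the trap energy is $(\omega^2/2N)\sum_{i<k}(x_k-x_i)^2$, so

$$Q[\psi]-Q[\phi]\ge\frac{\omega^2R}{2N}\sum_{j\in S}\Big\langle\sum_{i\le j<k}(x_k-x_i)\Big\rangle_\psi. \tag{6}$$

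For bulk $j$,

$$\sum_{i\le j<k}(x_k-x_i)\ge\alpha N\sum_i|x_i-x_j|\ge\alpha\sum_{i<k}(x_k-x_i). \tag{7}$$

Let $s_1,\dots,s_{n-1}$ be the spacings between successive atoms of the majority species, where $n\ge N/2$. The last sum in Eq. (7) is at least $\sum_iu_is_i$ with $u_i=i(n-i)$. The wave function vanishes when equal spins meet. Hardy's inequality in each majority coordinate therefore gives $\langle\sum_is_i^{-2}\rangle\le8Q[\psi]\le CN\rho^2$. By Hölder's inequality,

$$cN^{7/3}\le\Big\langle\sum_iu_i^{2/3}\Big\rangle\le\Big\langle\sum_iu_is_i\Big\rangle^{2/3}\Big\langle\sum_is_i^{-2}\Big\rangle^{1/3}.$$

Hence $\langle\sum_iu_is_i\rangle\ge cN^3/\rho$. With $\omega=\rho^2/N$, the right side of Eq. (6) is at least $c\rho^3R|S|$. Since $Q[\phi]\ge E_N$, the claim follows. ∎

The third estimate shows that close encounters are rare, simultaneously on any collection of bonds. Put $\theta=\rho^{-2}$.

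**Lemma 4.** *Let $J$ be a set of bonds and let $\varepsilon_j\ge0$. On the interval $[0,3\theta]$, let $A$ be the event that $\min_{[\theta,2\theta]}r_j\le\varepsilon_j$ for every $j\in J$. If $\rho b$ is below an absolute constant, then*

$$\|A\|\le\prod_{j\in J}C\rho(\varepsilon_j+b). \tag{8}$$

*Proof.* First consider any number of atoms on the whole line, with no trap or hard core. Their weight is $e^{-\sum_i\Lambda_i(3\theta)/b}$. We claim that for any starting configuration and any set $J'$ of bonds,

$$\mathbb E\Big[e^{-\sum_i\Lambda_i(3\theta)/b}\prod_{j\in J'}\mathbf 1\big(\min_{[\theta,3\theta]}r_j\le\varepsilon_j\big)\Big]\le\prod_{j\in J'}\rho(\varepsilon_j+4b). \tag{9}$$

To see this, let $z_j$ be the minimum of $r_j(0)+\beta_{j+1}-\beta_j$ over $[\theta,3\theta]$. By Eq. (3), on the event in question the distance $d_j$ from $z_j$ to $[0,\varepsilon_j]$ is at most $\Lambda_j+(\Lambda_{j-1}+\Lambda_{j+1})/2$, evaluated at $3\theta$. The weight is therefore at most $\prod_{j\in J'}e^{-d_j/2b}$.

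Now condition on the increments of $\beta$ after time $\theta$. Each $z_j$ is then a constant plus $\beta_{j+1}(\theta)-\beta_j(\theta)$. These differences have joint density at most $(2\pi\theta)^{-|J'|/2}$, as one sees by revealing the $\beta_i(\theta)$ in order. Since $\int e^{-d_j/2b}dz_j=\varepsilon_j+4b$, Eq. (9) follows.

Return to the full gas. Mark every bond that belongs to $J$ or has a collision during $[0,3\theta]$. Let $U$ be the union of the maximal runs of marked bonds that meet $J$. Fix the value of $U$, and call the $n\le2|U|$ atoms touching it *inner* atoms. The bonds bordering $U$ have no collisions, so the inner atoms occupy the same set of ranks at all times.

Drop the trap and hard core for the inner atoms, and drop all interactions between inner and outer atoms. This only increases the path weight. The contribution of $U$ to $K[A]$ is thus dominated, as a nonnegative kernel, by

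$$e^{-3\theta H_{N-n}}\otimes k_U.$$

The first factor is the semigroup of the $N-n$ outer atoms. The second describes the inner atoms on the whole line, with the stated approaches on $J$ and a collision on every bond of $U\setminus J$.

Split $k_U$ according to the subset $D\subset U\setminus J$ of bonds that collide during $[\theta,3\theta]$. The other bonds of $U\setminus J$ collide during $[0,\theta]$. Equation (9), with $\varepsilon_j=0$ off $J$, bounds the row integrals of each piece using $J'=J\cup D$. After time reversal, it bounds the column integrals using $J'=U\setminus D$. The Schur test bounds the operator norm by the geometric mean of these two bounds. Summing over $D$ gives

$$\|k_U\|\le\big(4\sqrt{\rho b}\big)^{|U\setminus J|}\prod_{j\in J}\rho(\varepsilon_j+4b).$$

By Lemma 2, the outer factor contributes at most $e^{3\theta(E_N-E_{N-n})}\le e^{600|U|}$ to $\|A\|$. Take $\rho b$ so small that $\zeta=4e^{600}\sqrt{\rho b}\le1/2$. The set $U$ is specified by the numbers of bonds attached on either side of the elements of $J$. Therefore $\sum_U\zeta^{|U\setminus J|}\le(1-\zeta)^{-2|J|}\le4^{|J|}$, which gives Eq. (8). ∎

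*Néel order and spin gap.* We can now state the result.

**Theorem.** *There are $\kappa_0,C,c>0$, depending only on $\alpha$, such that the following holds for all $N\ge4$ and $\kappa\le\kappa_0$, with $\eta=C\kappa^{1/13}<1/2$.*

*I. In the harmonic trap or the box, every ground state satisfies, for all bulk $l<k$ and integers $q\ge1$,*

$$(-1)^{k-l}\langle\sigma_l\sigma_k\rangle\ge1-2\eta,\qquad \mathbb P\Big(\Big|\sum_{j=l}^k\sigma_j\Big|>q\Big)\le\eta^{q/2}. \tag{10}$$

*By Lemma 1, this includes the ground state at fixed balanced populations.*

*II. In the box, every state with $|M|\ge2$ has energy at least $E_N+c\rho^3R$.*

The proof is a Peierls argument in the plane of atom number and imaginary time. Let $\tau$ be the smallest multiple of $\theta$ with $\gamma\tau\ge\ln(1/\kappa)$. Then

$$\frac\tau\theta\le\frac{C\ln(1/\kappa)}{\rho R}. \tag{11}$$

The cell $(j,m)$ consists of bond $j$ during the interval $[m\tau,(m+1)\tau]$. It is *active* if one of five events occurs during that interval: a collision on bond $j-1$, $j$ or $j+1$, or one of the two approaches $r_j+r_{j\pm1}\le2R$. In an inactive cell, $\sigma_j$ and $\sigma_{j+1}$ are constant. An inactive cell is *frozen* if these spins are equal. Active and frozen cells are *bad*, and all others are *good*.

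**Lemma 5.** *For small $\kappa$, put $\delta=C[\kappa\ln(1/\kappa)]^{1/12}$. For any set $\Gamma$ of bulk cells lying within $n$ consecutive rows,*

$$\mathbb P(\text{all cells of }\Gamma\text{ are bad})\le e^{(n\tau+2\theta)(E-E_N)}\,\delta^{|\Gamma|}. \tag{12}$$

*Proof.* Keep a residue class of $j$ modulo 3 that contains at least a third of $\Gamma$. Give each bad cell in it one of four labels. A frozen cell is labeled "frozen". An active cell is labeled by $i$ modulo 3, where $[i\theta,(i+1)\theta]$ is a subinterval of the cell in which its activity occurs. Some $\nu=\lceil|\Gamma|/12\rceil$ cells then share a label. There are at most $4\cdot2^{|\Gamma|}$ choices of these cells and their label.

If the cells are frozen, apply Lemma 3 in each row. The product of norms in Eq. (4) is at most $e^{-\gamma\tau\nu}\le\kappa^\nu$.

If they are active, choose a subinterval and one of the five events for each. Because the indices $i$ agree modulo 3, the windows $[(i-1)\theta,(i+2)\theta]$ either coincide or do not overlap. Events in the same window involve disjoint bonds, because the indices $j$ are distinct and agree modulo 3. We can therefore apply Lemma 4 in each window, its hypothesis following from $\rho b\le\kappa^2$.

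A collision contributes $C\rho b$. An approach $r_j+r_{j\pm1}\le2R$ forces two bonds below $2R$ and contributes $C(\rho R)^2$, since $b\le R$. Summing over the choices and using Eq. (11) gives

$$\Big[C\frac\tau\theta\big(\rho b+\rho^2R^2\big)\Big]^\nu\le\big[C\kappa\ln(1/\kappa)\big]^\nu.$$

Equation (4) and a union bound complete the proof. ∎

To relate bad cells to the spins, define the odd integer height

$$h_j=\sigma_j+2\sum_{i<j}\sigma_i.$$

It satisfies

$$h_{j+1}-h_j=\sigma_j+\sigma_{j+1},\qquad h_j\equiv(-1)^{j-1}\sigma_j\pmod 4. \tag{13}$$

The height $h_j$ can change in time only at a collision on bond $j-1$ or $j$. Evaluate it at the lattice points $(j,m\tau)$. All four corners of a good cell then have the same height.

For an even integer $e$, mark each lattice edge whose endpoint heights lie on opposite sides of $e$. Every cell has an even number of marked edges, and a good cell has none. Join cells that share a marked edge, and call the resulting components the *contours* of level $e$. They consist of bad cells. In any finite set of cells, the number of marked boundary edges is even.

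*I. Néel order.* Take a ground state, so that $E=E_N$, and use only the columns $l\le j<k$. Suppose that $|h_k-h_l|\ge2q$ at time zero. There are then $q$ even levels between these heights. Each has an odd number of marked edges at time zero.

Consider a finite contour that avoids the two side columns. Applying the parity rule to its cells with $m\ge0$ shows that it has an even number of marked edges at time zero. So for each of the $q$ levels, some contour containing such an edge is infinite or reaches a side column. If that edge is on bond $j$, there is a self-avoiding path of

$$d_j=\min(j-l+1,\ k-j)$$

bad cells starting at $(j,0)$.

By Eq. (13), an edge at time zero crosses at most one even level. The $q$ bonds obtained in this way are therefore distinct. At most two bonds share a value of $d_j$, so one of them has $d_j\ge q/2$. There are at most $4^d$ paths of $d$ cells from a given cell. For $4\delta\le1/2$, Lemma 5 gives

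$$\mathbb P(|h_k-h_l|\ge2q)\le2\sum_{d\ge q/2}(4\delta)^d\le(16\delta)^{\lceil q/2\rceil}. \tag{14}$$

Choose the constant in $\eta$ so that $16\delta\le\eta$, and then take $\kappa_0$ small. By Eq. (13), $h_k=h_l$ implies $(-1)^{k-l}\sigma_l\sigma_k=1$. The case $q=1$ of Eq. (14) thus gives the first bound in Eq. (10). The second follows because $\sum_{j=l}^k\sigma_j$ differs from $(h_k-h_l)/2$ by at most one. ∎

*II. Spin gap.* By spin-flip symmetry we may take $M\ge2$. Let $\Omega$ be a nonnegative lowest state of this sector, with energy $E$. At all times,

$$h_1=\pm1,\qquad h_N=2M-\sigma_N\ge3.$$

Consider level 2 in a slab of $n$ rows spanning the whole gas. The sides have no marked edges, and the bottom has an odd number. By the parity rule, some contour joins the bottom to the top. With probability one, there is thus a self-avoiding path of $n$ bad cells in the slab, starting in the bottom row.

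All bonds in the box are bulk, so Lemma 5 gives

$$1\le N(4\delta)^n\,e^{(n\tau+2\theta)(E-E_N)}.$$

Let $n\to\infty$. For small $\kappa$, Eq. (11) yields

$$E-E_N\ge\frac1\tau\ln\frac1{4\delta}\ge c\rho^3R.\qquad∎$$

The ordering condition has the form suggested by the effective chain: $l_p$ must exceed a fixed multiple of $|a_{1D}|$, however dilute the gas is. The gap bound also has the scale of the Ising coupling in that chain. No gap is needed in the density sector. In the harmonic trap, the center-of-mass mode costs only $\omega=\rho^2/N$, and Eq. (10) remains valid as this energy tends to zero.

*Experimental relevance.* Both quantities in Eq. (10) can be read from spin-resolved snapshots by listing the spins from left to right, as has been done for doped lattice chains [15]. The second bound says that the magnetization variance of a block stays bounded however many atoms it contains. Part II implies that a Zeeman term $-BM$ cannot select a sector with $|M|\ge2$ and more than one atom of imbalance at no energy cost when $B=0$; it gives a finite threshold for flipping the first spin of the balanced box. These statements concern the order of the atoms. They do not require a static staggered density at fixed positions, which density fluctuations can wash out.

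Our constants are not optimized and are far too conservative to locate an experimental phase boundary. A p-wave Feshbach resonance with $l_p>0$ realizes repulsion on a metastable branch, whereas the theorem concerns the stable hard-core model. Through the Fermi–Bose mapping, it also applies to two-component bosons with the same interactions.

*Final remark.* We have shown that p-wave repulsion produces long-range Néel order in the continuum gas at fixed, finite s-wave coupling, uniformly in the particle number. The proof compares two rates. Walls are removed at a rate of order $\rho^3l_p$, while the collisions that create and move them occur at a rate of order $\rho^3|a_{1D}|$.

The theorem has three limits. It does not reach small $l_p/|a_{1D}|$, where the effective chain also predicts order. It does not address the ferromagnetic side. It also does not cover a p-wave interaction within only one species, as in the $^{40}$K proposal of Ref. [4], because Lemma 3 uses the symmetry between the species to remove walls. That case would need a replacement for this step.

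**References**

[1] M. Ogata and H. Shiba, Phys. Rev. B **41**, 2326 (1990); F. Deuretzbacher et al., Phys. Rev. A **90**, 013611 (2014); A. G. Volosniev et al., Nat. Commun. **5**, 5300 (2014).

[2] S. Murmann et al., Phys. Rev. Lett. **115**, 215301 (2015).

[3] H. V. Kruis, I. P. McCulloch, Z. Nussinov and J. Zaanen, Phys. Rev. B **70**, 075109 (2004).

[4] L. Yang, X. Guan and X. Cui, arXiv:1511.09377.

[5] Y. Jiang et al., arXiv:1512.01392; D. V. Kurlov, S. I. Matveenko, V. Gritsev and G. V. Shlyapnikov, arXiv:1812.08677; M. Singh et al., arXiv:2008.04588.

[6] T. Giamarchi and H. J. Schulz, J. Phys. France **49**, 819 (1988); L. Barbiero, A. Montorsi and M. Roncaglia, arXiv:1302.6136; see also arXiv:2104.07048 for mass imbalance.

[7] C. D. Batista and G. Ortiz, Phys. Rev. Lett. **85**, 4755 (2000); R. W. Chhajlany et al., arXiv:1508.00404.

[8] M. Aizenman, H. Duminil-Copin and S. Warzel, Ann. Henri Poincaré **21**, 2737 (2020). For quantum Peierls arguments on lattices, see J. Ginibre, Commun. Math. Phys. **14**, 205 (1969), and J. Fröhlich and E. H. Lieb, ibid. **60**, 233 (1978).

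[9] J. Agerskov, R. Reuvers and J. P. Solovej, arXiv:2509.00536.

[10] M. Girardeau, J. Math. Phys. **1**, 516 (1960); L. Tonks, Phys. Rev. **50**, 955 (1936).

[11] I. Affleck and E. H. Lieb, Lett. Math. Phys. **12**, 57 (1986).

[12] A. Banner and R. Ghomrasni, Stoch. Process. Appl. **118**, 1244 (2008); T. Ichiba and I. Karatzas, Ann. Appl. Probab. **20**, 951 (2010).

[13] B. Simon, *Functional Integration and Quantum Physics* (Academic Press, 1979).

[14] F. Guerra, L. Rosen and B. Simon, Ann. Math. **101**, 111 (1975); J. Glimm, A. Jaffe and T. Spencer, Commun. Math. Phys. **45**, 203 (1975).

[15] T. A. Hilker et al., Science **357**, 484 (2017).
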